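\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Unconditional gaps between zeros]{Unconditional gaps between the zeros of L-functions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Selberg and Fujii says that the gaps between consecutive ordinates of zeros of $\zeta(s)$ are infinitely often larger, and infinitely often smaller, than the mean spacing by a fixed factor. We prove this, with no unproved hypothesis, for every cuspidal automorphic L-function on $GL(d)$ over $\mathbb Q$ and for every Dedekind zeta function. The result holds in each interval $[T,T+T^\alpha]$ with $0<\alpha\le1$ fixed and $T$ large. For $\zeta(s)$ we also show, again unconditionally, that a positive proportion of the gaps exceed $9/8$ times the mean spacing.
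\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L(s)$ be either the L-function of a unitary cuspidal automorphic representation of $GL(d)$ over $\mathbb Q$, or the Dedekind zeta function of a number field of degree $d$. Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of its nontrivial zeros, on or off the critical line, counted with multiplicity. Put
\[
 \lambda_L:=\limsup_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\frac{d\log\gamma_n}{2\pi},\qquad
 \mu_L:=\liminf_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\frac{d\log\gamma_n}{2\pi}.
\]
Counting zeros gives $\mu_L\le1\le\lambda_L$. Selberg \cite{Sel47} and Fujii \cite{Fuj75} found that $\mu_\zeta<1<\lambda_\zeta$. See Heath-Brown's notes \cite[\S9.26]{Tit86} for a proof.

That proof rests on Selberg's density theorem \cite{Sel46}. For a general cuspidal L-function of degree $d\ge3$ it is not even known that almost all zeros lie near the critical line. The results on gaps in higher degree in \cite{BMM15,BHT16,CIS12} either assume the Riemann hypothesis or concern only the zeros on the line. Our main theorem extends the theorem of Selberg and Fujii to every degree.

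\begin{theorem}\label{thm:general}
We have $\mu_L<1<\lambda_L$ for every $L(s)$ as above. More precisely, fix $0<\alpha\le1$ and put $H=T^\alpha$, $D=\frac{d\log T}{2\pi}$ and $\eta=10^{-6}\alpha/d$. The following hold for all sufficiently large $T$.
\begin{enumerate}
\item[(i)] Among the intervals into which the ordinates cut $[T,T+H]$, those longer than $(1+\eta)/D$ have total length greater than $\eta H$.
\item[(ii)] There are more than $\eta DH$ indices $n$ with $T<\gamma_n\le\gamma_{n+1}\le T+H$ and $\gamma_{n+1}-\gamma_n<(1-\eta)/D$.
\end{enumerate}
In particular $\lambda_L\ge1+10^{-6}/d$ and $\mu_L\le1-10^{-6}/d$.
\end{theorem}

For the Riemann zeta function, Durkan and Pearce-Crump \cite{DP26} proved $\lambda_\zeta>3.63$ on the Riemann hypothesis. The first explicit unconditional bound, due to Simoni\v c--Trudgian--Turnage-Butterbaugh \cite{STT22}, was $\lambda_\zeta>1+c$ with a constant $0<c<10^{-10^{12}}$. Zhao \cite{Zha26} has since improved their result as a special case of a theorem on the differences $\gamma_{n+r}-\gamma_n$. A mollified second moment allows us to prove the following.

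\begin{theorem}\label{thm:zeta}
We have $\lambda_\zeta\ge9/8$. More precisely, for large $T$ there are $\gg T\log T$ ordinates $\gamma_n\le T$ of zeros of $\zeta(s)$ with
\[
 \gamma_{n+1}-\gamma_n>\frac98\cdot\frac{2\pi}{\log T}.
\]
\end{theorem}

Both proofs compare the two sides of the explicit formula. The sum over primes fluctuates, whereas a sum over regularly spaced real points does not. The difficulty is that a few zeros far from the critical line might account for all of the fluctuation.

For theorem \ref{thm:general} we use the fact that zeros off the line come in pairs with the same ordinate. If the ordinates are regularly spaced, such zeros are few, and we can make the test function vanish at all of them. In \S\ref{sec:weil} we show that the fluctuation survives on every subspace of test functions of small codimension. The principle that a pair of zeros off the line costs one dimension in Weil's Hermitian form, wherever it lies, is taken from Alp\"oge--Furman \cite{AF26}; see also Bombieri \cite{Bom00}.

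For theorem \ref{thm:zeta} we bound the effect of these zeros by a density estimate, as Selberg \cite{Sel46} and Tsang \cite{Tsa86} did for $S(t)$. The estimate comes from Littlewood's lemma and Conrey's mollified second moment \cite{Con89} (see \S\ref{sec:moll}). A pair of zeros counts twice in the explicit formula but supplies only one ordinate. We show in \S\ref{sec:pair} that the loss it causes is therefore cubic in its distance from the line, when that distance is small. All numerical steps can be checked with a pocket calculator.

\begin{remark}
As in the theorem of Selberg and Fujii, the small gaps in theorem \ref{thm:general} may have length zero. Part (i) bounds the total length of the large gaps and not their number. We do not expect either of the constants $10^{-6}$ and $9/8$ to be the limit of the method, and we make no numerical comparison with \cite{Zha26}.
\end{remark}

\section{Preliminaries}

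We write $x_+=\max(x,0)$, and $\|\cdot\|$ for the norm of $L^2(\R)$. Integrals without limits are over $\R$. Implied constants may depend on $L(s)$ and $\alpha$, and $o(1)$ refers to $T\to\infty$.

\subsection{The explicit formula}
For the standard facts below see \cite[Chapter 5]{IK04} and \cite[\S2]{RS96}. The nontrivial zeros $\rho=\beta+i\gamma$ satisfy $0\le\beta\le1$. They are invariant, with multiplicity, under $\rho\mapsto1-\bar\rho$, and
\begin{equation}\label{eq:count}
 \#\{\rho:0<\gamma\le T\}=\frac{d}{2\pi}T\log T+c_LT+O(\log T).
\end{equation}
Put $\gamma_\rho=(\rho-\frac12)/i$, so that $\gamma_{1-\bar\rho}=\overline{\gamma_\rho}$. Write $-L'(s)/L(s)=\sum_n\Lambda(n)a(n)n^{-s}$.

\begin{lemma}\label{lem:explicit}
There is a real continuous function $\Omega(t)=d\log(2+|t|)+O(1)$ with the following property. If $k$ is entire of exponential type and $k(z)\ll(1+|z|)^{-2}$ in every horizontal strip, then
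\[
 \sum_\rho k(\gamma_\rho)=\frac1{2\pi}\int k(t)\Omega(t)\,dt
 -\frac1\pi\sum_n\frac{\Lambda(n)}{\sqrt n}\int k(t)\Re\big(a(n)n^{-it}\big)\,dt
 +\sum_{s_0}k\Big(\frac{s_0-1/2}{i}\Big).
\]
Here $s_0$ runs over the poles of the completed L-function. There are at most two, and they have real part $0$ or $1$.
\end{lemma}

We also need the mean square of the coefficients. There is an integer $m\ge1$ such that
\begin{equation}\label{eq:RS}
 \sum_{p\le x}\frac{|a(p)|^2\log^2p}{p}\sim\frac m2\log^2x,
 \qquad
 \sum_{p}\sum_{j\ge2}\frac{|a(p^j)|^2\log^2p}{p^j}<\infty .
\end{equation}
For a Dedekind zeta function this follows from $|a(n)|\le d$ and Chebotarev's theorem. For a cuspidal L-function the second assertion is Hypothesis H of Rudnick and Sarnak, proved in this summed form by Jiang \cite[\S1]{Jia25}. The first then follows, with $m=1$, from Rankin--Selberg theory \cite[\S2]{RS96}. The terms of the first sum are $o(\log^2x)$, uniformly for $p\le x$.

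\subsection{Moments of sums over primes}
The mean value theorem of Montgomery--Vaughan \cite{MV74}, in polarized form, states that for any interval $I$
\begin{multline}\label{eq:MV}
 \int_I\sum_nb_nn^{-it}\,\overline{\sum_nb_n'n^{-it}}\,dt\\
 =|I|\sum_nb_n\overline{b_n'}+O\bigg(\Big(\sum_nn|b_n|^2\Big)^{1/2}\Big(\sum_nn|b_n'|^2\Big)^{1/2}\bigg),
\end{multline}
with an absolute implied constant.

\begin{lemma}\label{lem:moments}
Fix an integer $K\ge1$. Let $S(t)=\sum_pc_pp^{-it}$ be a finite sum and $I$ an interval, both depending on $T$. Suppose that $|I|\to\infty$ and
\[
 2\sum_p|c_p|^2\to\sigma^2,\qquad\max_p|c_p|\to0,\qquad\Big(\sum_pp|c_p|^2\Big)^{K/2}=o(|I|).
\]
Then the first $K$ moments of $2\Re S(t)$ on $I$ tend to those of a centered Gaussian of variance $\sigma^2$, uniformly in the position of $I$.
\end{lemma}

\begin{proof}
Write $S^j=\sum_nb_j(n)n^{-it}$. Then $\sum_nn|b_j(n)|^2\le j!\,(\sum_pp|c_p|^2)^j$. By \eqref{eq:MV}, for $j+l\le K$ the mean of $S^j\bar S^l$ is $\sum_nb_j(n)\overline{b_l(n)}+o(1)$. This sum vanishes unless $j=l$. If $j=l$ it is $j!\,(\sigma^2/2)^j+o(1)$, since the integers with a repeated prime factor contribute $O(\max_p|c_p|^2)$. The lemma follows from the binomial theorem.
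\end{proof}

\subsection{Sampling inequalities}
We use the Fourier transform $\hat f(u)=\int f(y)e^{-2\pi iuy}\,dy$.

\begin{lemma}\label{lem:sampling}
Let $f$ be a Schwartz function with $\|f\|=1$ and with $\hat f$ supported in $[-b/2,b/2]$. Let $w_0<\cdots<w_K$ and $\ell>0$.
\begin{enumerate}
\item[(a)] If $w_{j+1}-w_j\le\ell$ for all $j$, then
$\ell\sum_j|f(w_j)|^2\ge\int_{w_0}^{w_K}|f|^2-\frac12\pi^2\ell^2b^2$.
\item[(b)] If $w_{j+1}-w_j\ge\ell$ for all $j$, then
$\ell\sum_j|f(w_j)|^2\le1+\frac12\pi^2\ell^2b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=|f|^2$. By Plancherel's theorem,
\[
 \int|F''|\le2\|f'\|^2+2\|f\|\|f''\|\le4\pi^2b^2.
\]
On an interval $I$ of length at most $\ell$, the trapezoid rule and the midpoint rule both have error at most $\frac{\ell^2}8\int_I|F''|$. For (a), apply the trapezoid rule to each $[w_j,w_{j+1}]$. Every point then receives weight at most $\ell$. For (b), apply the midpoint rule to the disjoint intervals $(w_j-\ell/2,w_j+\ell/2)$.
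\end{proof}

\section{Weil's form on subspaces of small codimension}\label{sec:weil}

\subsection{Choosing the test functions}
With $H,D,\eta$ as in theorem \ref{thm:general}, put
\[
 N:=DH,\qquad\theta:=\frac{\alpha}{200d}=5000\,\eta,\qquad z_\rho:=D(\gamma_\rho-T).
\]
Let $\cZ$ be the multiset of zeros with $T<\gamma\le T+H$, that is, with $0<\Re z_\rho\le N$. By \eqref{eq:count} it has $(1+o(1))N$ elements.

For $0<\varepsilon\le\theta/10$ choose a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ for $|u|\le(\theta-\varepsilon)/2$ and to $0$ for $|u|\ge(\theta+\varepsilon)/2$, such that $\sum_{j\in\mathbb Z}\chi(u+j\theta)^2=1$. Define $g$ by $\hat g=\theta^{-1/2}\chi$. This is Meyer's scaling function. It is real and even, and its translates by $\theta^{-1}\mathbb Z$ are orthonormal.

As $\varepsilon\to0$, the Fourier transform $G=\hat g*\hat g$ of $g^2$ tends uniformly to $(1-|u|/\theta)_+$. Hence $2\int_0^\infty uG(u)^2du\to\theta^2/6$. We fix $\varepsilon$ so that
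\begin{equation}\label{eq:G}
 2\int_0^\infty uG(u)^2\,du\ge(0.4\,\theta)^2,\qquad b:=\theta+\varepsilon\le1.1\,\theta .
\end{equation}

Let $R=D\sqrt H$ and $J=\lfloor\theta(N-4R)\rfloor\sim\theta N$. For $0\le\tau\le1/\theta$ and $0\le j<J$ put
\[
 y_j=2R+\tau+j/\theta,\qquad g_j(y)=g(y-y_j).
\]
Let $E_\tau$ be the complex span of the orthonormal functions $g_0,\dots,g_{J-1}$. Finally, define
\[
 P(y):=-\frac{2}{d\log T}\sum_{n\le T^{db}}\frac{\Lambda(n)}{\sqrt n}\Re\big(a(n)n^{-i(T+y/D)}\big).
\]
As a function of $y$, the $n$-th term has frequencies $\pm u_n$, where $u_n=\log n/(d\log T)$.

\begin{lemma}\label{lem:weil}
Uniformly in $\tau$ and in $f\in E_\tau$ with $\|f\|=1$, we have $\int_0^N|f|^2=1+o(1)$ and
\begin{equation}\label{eq:weil}
 \sum_{\rho\in\cZ}f(z_\rho)\overline{f(\overline{z_\rho})}=1+\int|f|^2P+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For every $C>0$ we have $g(z)\ll_Ce^{\pi b|\Im z|}(1+|z|)^{-C}$. Suppose that $|\Im z|\le D/2$ and $\Re z\notin[R,N-R]$. Then $e^{\pi b|\Im z|}\le T$, and for every $j$ we have $|z-y_j|\ge R\ge T^{\alpha/2}$ and $1+|z|\ll N|z-y_j|$. Taking $C$ large gives
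\begin{equation}\label{eq:decay}
 |f(z)|\le\sqrt J\max_j|g(z-y_j)|\ll T^{-10}(1+|z|)^{-10}.
\end{equation}
This proves the first assertion.

Now apply lemma \ref{lem:explicit} to $k(t)=f(z)\overline{f(\bar z)}$, where $z=D(t-T)$. By \eqref{eq:decay} and \eqref{eq:count}, the poles and the zeros outside $\cZ$ contribute $o(1)$. For $0\le y\le N$ we have $\Omega(T+y/D)=2\pi D+O(1)$, so the term with $\Omega$ is $1+o(1)$. The Fourier transform of $|f|^2$ is supported in $[-b,b]$. Hence only $n\le T^{db}$ contribute, and the sum over $n$ equals $\int|f|^2P$.
\end{proof}

\subsection{The fluctuation of the sum over primes}

\begin{theorem}\label{thm:subspace}
Let $T$ be large and choose a sign $\pm$. There is a $\tau$ such that every subspace of $E_\tau$ of codimension at most $6\eta N$ contains a function $f$ with $\|f\|=1$ and
\[
 \pm\int|f|^2P>0.04\,\theta .
\]
\end{theorem}

\begin{proof}
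Suppose that there is no such $\tau$. Let $A$ be the real symmetric matrix with entries $A_{jl}=\pm\int g_jg_lP$. By the min-max principle, for every $\tau$ at most $6\eta N$ eigenvalues of $A$ exceed $0.04\,\theta$. Let $A_+$ be the positive part of $A$, so that $(A_{jj})_+\le(A_+)_{jj}$. Cauchy's inequality, applied to the large eigenvalues, gives
\begin{equation}\label{eq:trace}
 \frac1J\sum_j(A_{jj})_+\le\frac{\operatorname{tr}A_+}{J}
 \le0.04\,\theta+\Big(\frac{6\eta N}{J}\Big)^{1/2}\Big(\frac{\operatorname{tr}A^2}{J}\Big)^{1/2}.
\end{equation}
We shall average this over $\tau$. As $\tau$ and $j$ vary, the point $y_j$ is uniformly distributed on $I=[2R,2R+J/\theta]$. This corresponds to an interval of length $\sim H$ in the variable $t=T+y/D$.

We first treat the left hand side. We have $A_{jj}=\pm P_1(y_j)$, where $P_1=P*g^2$ is obtained from $P$ by multiplying the $n$-th term by $G(u_n)$. By \eqref{eq:RS} and \eqref{eq:MV}, the higher prime powers in $P$ and $P_1$ have mean square $o(1)$, uniformly on all translates of $I$. Since $2db<\alpha$, lemma \ref{lem:moments} applies with $K=4$ to the sums over primes. By \eqref{eq:RS}, \eqref{eq:G} and partial summation, the limiting variances for $P$ and $P_1$ are
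\[
 mb^2\qquad\text{and}\qquad\sigma^2=2m\int_0^\infty uG(u)^2\,du\ge m(0.4\,\theta)^2 .
\]
Any real random variable $X$ with $0<\mathbb EX^4<\infty$ satisfies
\[
 \mathbb E|X|\ge(\mathbb EX^2)^{3/2}(\mathbb EX^4)^{-1/2},\qquad 2X_+=|X|+X.
\]
Hence the average of the left hand side of \eqref{eq:trace} is at least
\[
 \frac{\sigma}{2\sqrt3}+o(1)\ge0.115\,\theta\sqrt m+o(1).
\]

For the right hand side, Bessel's inequality gives $\operatorname{tr}A^2\le\sum_j\int g_j^2P^2$. So the average of $J^{-1}\operatorname{tr}A^2$ is at most
\[
 \int g(w)^2\,\frac1{|I|}\int_IP(y+w)^2\,dy\,dw=mb^2+o(1).
\]
Also $6\eta N/J\to0.0012$. By the concavity of the square root, \eqref{eq:trace} now yields
\[
 0.115\,\theta\sqrt m\le0.04\,\theta+1.1\sqrt{0.0012}\;\theta\sqrt m+o(1)\le0.08\,\theta\sqrt m+o(1).
\]
This is false for large $T$.
\end{proof}

\section{Mollification near the critical line}\label{sec:moll}

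In this section and in \S\ref{sec:proofzeta} we take $L(s)=\zeta(s)$ and write $\cL=\log T$. For a zero with $\beta>1/2$ put $x_\rho=(\beta-\frac12)\cL$. For a function $\Psi$ on $[0,\infty)$ define
\[
 \cZ_T(\Psi):=\frac{2\pi}{T\cL}\sum_{\substack{0<\gamma\le T\\ \beta>1/2}}\Psi(x_\rho).
\]

\begin{lemma}\label{lem:conrey}
Fix $0<\vartheta<4/7$, $x>0$, and a real polynomial $Q$ with $Q(0)=0$ and $Q(1)=1$. Let
\[
 B(s)=\sum_{n\le T^\vartheta}\frac{\mu(n)}{n^s}\,Q\Big(1-\frac{\log n}{\vartheta\cL}\Big).
\]
Then
\[
 \frac1T\int_2^T\Big|\zeta\Big(\frac12-\frac x\cL+it\Big)B\Big(\frac12+it\Big)\Big|^2dt
 \longrightarrow1+\frac{e^{2x}-1}{2\vartheta x}\int_0^1\big(Q'(u)+\vartheta xQ(u)\big)^2du .
\]
\end{lemma}

\begin{proof}
This is Conrey \cite[Theorem 2]{Con89}, with no differential operator applied to $\zeta(s)$.
\end{proof}

\begin{theorem}\label{thm:density}
Let $\Psi\in C^2[0,\infty)$ satisfy $\Psi(0)=\Psi'(0)=0$ and $0\le\Psi''(x)\ll e^{x/3}$. Then
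\[
 \limsup_{T\to\infty}\cZ_T(\Psi)\le\int_0^\infty\Psi''(x)V(x)\,dx,
 \qquad V(x):=\frac12\log\frac{1-e^{-22x/7}}{1-e^{-8x/7}} .
\]
\end{theorem}

\begin{proof}
Fix $x>0$. Put $\Psi_x(y)=(y-x)_+$, $\sigma_0=\frac12+x/\cL$ and $T_1=T/\cL^2$. Littlewood's lemma \cite[\S9.9]{Tit86}, applied to $\zeta(s)B(s-x/\cL)$, gives
\[
 2\pi\sum_{T_1<\gamma\le T}(\beta-\sigma_0)_+\le\int_{T_1}^T\log\big|\zeta(\sigma_0+it)B(\tfrac12+it)\big|\,dt+O(\cL).
\]
The zeros with $0<\gamma\le T_1$ contribute $o(1)$ to $\cZ_T(\Psi_x)$. For $T_1\le t\le T$ the functional equation gives
\[
 |\zeta(\sigma_0+it)|=(e^{-x}+o(1))\,|\zeta(1-\sigma_0+it)| .
\]
By the concavity of the logarithm, $\limsup\cZ_T(\Psi_x)\le\frac12\log(e^{-2x}c)$, where $c$ is the limit in lemma \ref{lem:conrey}.

Let $Q(u)$ tend to $\sinh(\vartheta xu)/\sinh(\vartheta x)$ in $C^1[0,1]$. The integral over $u$ then tends to $2\vartheta x/(1-e^{-2\vartheta x})$, and
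\[
 e^{-2x}c\longrightarrow\frac{1-e^{-2(1+\vartheta)x}}{1-e^{-2\vartheta x}} .
\]
Letting $\vartheta\to4/7$, we obtain $\limsup\cZ_T(\Psi_x)\le V(x)$.

Jutila \cite{Jut83} proved that, for each $\delta>0$ and uniformly for $\sigma\ge1/2$, the number of zeros with $\beta>\sigma$ and $0<\gamma\le T$ is $\ll_\delta T^{1-(1-\delta)(\sigma-1/2)}\cL$. Thus $\cZ_T(\Psi_x)\ll e^{-x/2}$ uniformly in $x$ and $T$. Since $\cZ_T(\Psi)=\int_0^\infty\Psi''(x)\cZ_T(\Psi_x)\,dx$, the theorem follows from the reverse Fatou lemma.
\end{proof}

Expanding the logarithm in $V$, we find that for integers $j\ge2$
\begin{equation}\label{eq:Vmoments}
 \int_0^\infty j(j-1)x^{j-2}V(x)\,dx=\frac{j!\,\zeta(j)}2\bigg(\Big(\frac78\Big)^{j-1}-\Big(\frac7{22}\Big)^{j-1}\bigg).
\end{equation}

\section{The contribution of a pair of zeros off the line}\label{sec:pair}

Let $\psi(z)=(1-\cos z)/(\pi z^2)$ be the Fej\'er kernel. It is nonnegative on $\R$, and $\int\psi(y)e^{ivy}dy=(1-|v|)_+$.

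\begin{theorem}\label{thm:pair}
For $\xi\ge0$ we have
\[
 \int\big(\psi(y)-2\Re\psi(y+i\xi)\big)_+\,dy\le0.065\,\xi^3+0.23\Big(\cosh\xi-1-\frac{\xi^2}2\Big).
\]
\end{theorem}

\begin{proof}
Taylor's theorem gives
\[
 \psi(y)-2\Re\psi(y+i\xi)=\big(\xi^2\psi''(y)-\psi(y)\big)-2\sum_{j\ge2}\frac{(-1)^j\xi^{2j}}{(2j)!}\psi^{(2j)}(y).
\]
The first term is treated in lemma \ref{lem:cubic} below.

For the others write $\psi=q^2$, where $q(y)=(2\pi)^{-1/2}\sin(y/2)/(y/2)$. By Plancherel's theorem $\|q^{(j)}\|^2=4^{-j}/(2j+1)$. Leibniz's rule and Cauchy's inequality give
\[
 \int|\psi^{(4)}|\le\frac1{16}\Big(\frac23+\frac8{\sqrt{21}}+\frac65\Big)<0.23 .
\]
Since $\psi$ has exponential type $1$, Bernstein's inequality gives the same bound for all higher derivatives. Each derivative has integral zero, so its positive and negative parts each have integral at most $0.23/2$. Summing over $j\ge2$ completes the proof.
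\end{proof}

\begin{lemma}\label{lem:cubic}
For $\xi\ge0$ we have $\int(\xi^2\psi''-\psi)_+\le0.065\,\xi^3$.
\end{lemma}

\begin{proof}
We may assume that $\xi>0$. Put $u(x)=(\sin x)/x$ and $s=\xi^2/2$. Then $\psi(2x)=u(x)^2/(2\pi)$, and
\begin{equation}\label{eq:cubic}
 \int(\xi^2\psi''-\psi)_+=\frac2\pi\int_0^\infty\big(s(uu')'-u^2\big)_+\,dx .
\end{equation}
Let $F=-u'/u=1/x-\cot x$. The equation $u''+2u'/x+u=0$ gives
\[
 \frac{(uu')'}{u^2}+1=\frac Fx\,(xF+2),\qquad
 \frac Fx=\sum_{n\ge1}\frac2{n^2\pi^2-x^2},\qquad xF+2=3-x\cot x .
\]
Both factors increase between consecutive multiples of $\pi$, and both are positive on $(0,\pi)$. The integrand in \eqref{eq:cubic} is positive where their product exceeds $1+1/s$. Apart from the points $j\pi$, this set therefore consists of two intervals for each $j\ge1$. The first, $I_j^-$, has right endpoint $j\pi$, and both factors are positive on it. The second, $I_j^+$, has left endpoint $j\pi$, and both factors are negative on it.

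Let $I$ be one of these intervals. Let $M=\sup_I|u'|$, and let $r$ be the value of $|u|$ at the endpoint other than $j\pi$. Since $u(j\pi)=0$, we have
\[
 \int_I(uu')'\le Mr,\qquad\int_Iu^2\ge\frac1M\int_Iu^2|u'|\ge\frac{r^3}{3M}.
\]
Maximizing over $r$ gives
\begin{equation}\label{eq:side}
 \int_I\big(s(uu')'-u^2\big)\le sMr-\frac{r^3}{3M}\le\frac23s^{3/2}M^2 .
\end{equation}

It remains to bound $M$. The differential equation shows that $u'^2+u^2$ decreases. So $M^2\le(j\pi)^{-2}$ on $I_j^+$.

The interval $I_j^-$ lies between $j\pi$ and the preceding zero of $u'$. On that range $|u'|$ is largest either at $j\pi$, where it equals $1/(j\pi)$, or at a zero $x\in((j-1)\pi,j\pi)$ of $u''$. At such a zero
\[
 \kappa(x):=(x^2-2)\sin x+2x\cos x=0,\qquad\text{and hence}\qquad u'(x)^2=\frac{x^2}{x^4+4}.
\]
Suppose that $j=1$. We have $\kappa(0)=0$, $\kappa'(x)=x^2\cos x$ and $\kappa(2.07)>0.02$. So $x>2.07$, which gives $M^2<0.192$.

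Suppose that $j\ge2$. Then $\tan x=-2x/(x^2-2)<0$, so $x>3\pi/2$ and $j\pi-x<2x/(x^2-2)<0.47$. It follows that $x>5.8$, and the same inequality now gives $j\pi-x<0.37$. Thus $M^2\le(j\pi-0.37)^{-2}\le1.13\,(j\pi)^{-2}$.

The sum of $M^2$ over all the intervals is therefore at most
\[
 \frac16+0.192+1.13\Big(\frac16-\frac1{\pi^2}\Big)<0.433 .
\]
By \eqref{eq:side}, the integral \eqref{eq:cubic} is at most $0.433\,\frac{\sqrt2}{3\pi}\,\xi^3\le0.065\,\xi^3$.
\end{proof}

\section{Proof of theorem \ref{thm:zeta}}\label{sec:proofzeta}

Put $h=3\pi/8$, and define
\[
 \varphi(z):=\frac1{2h}\int_{-h}^h\psi(z+w)\,dw,\qquad
 \Phi(v):=\int\varphi(y)e^{ivy}\,dy=(1-|v|)_+\frac{\sin hv}{hv}.
\]
Note that $\varphi(z)\ll e^{|\Im z|}(1+|z|)^{-2}$. Let $I=[T/\cL,T]$, and write $\mathbb E$ for the mean over $t\in I$. Lemma \ref{lem:explicit} gives, uniformly for $t\in I$,
\begin{equation}\label{eq:X}
 \frac{2\pi}3\sum_\rho\varphi\Big(\frac{\cL}3(\gamma_\rho-t)\Big)=1-Y(t)+o(1),
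\end{equation}
where
\[
 Y(t):=\frac2\cL\sum_{n\le T^{1/3}}\frac{\Lambda(n)}{\sqrt n}\,\Phi\Big(\frac{3\log n}\cL\Big)\cos(t\log n).
\]

Write $y_\gamma=\cL(\gamma-t)/3$. A zero with $\beta>1/2$ and its reflection together contribute $2\Re\varphi(y_\gamma+ix_\rho/3)$ to the sum in \eqref{eq:X}. Hence the left hand side of \eqref{eq:X} is at least
\[
 \frac{2\pi}3\sum_{\gamma\ \mathrm{distinct}}\varphi(y_\gamma)-\Delta(t),\qquad
 \Delta(t):=\frac{2\pi}3\sum_{\beta>1/2}\Big(\varphi(y_\gamma)-2\Re\varphi\Big(y_\gamma+\frac{ix_\rho}3\Big)\Big)_+ .
\]
Let $\cE$ be the set of real numbers whose distance from every ordinate exceeds $3h/\cL=9\pi/(8\cL)$. Put $e(t)=\int\psi(w)\mathbf 1_\cE(t+3w/\cL)\,dw$. Then
\[
 \frac{2\pi}3\sum_{\gamma\ \mathrm{distinct}}\varphi(y_\gamma)
 =\frac89\int\psi(w)\,\#\{\gamma:|y_\gamma-w|\le h\}\,dw\ge\frac89-e(t).
\]
Since $e$ and $\Delta$ are nonnegative, \eqref{eq:X} implies
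\begin{equation}\label{eq:key}
 \mathbb E\big(Y-\tfrac19\big)_+\le\mathbb Ee+\mathbb E\Delta+o(1).
\end{equation}

We first bound $\mathbb E\Delta$. The zeros with $\gamma\notin(0,T]$ contribute $O(T^{1/6}\cL^2)$ to $\int_I\Delta$. For the other zeros we extend the integral over $t$ to $\R$. Since $\varphi$ is an average of real translates of $\psi$, theorem \ref{thm:pair} also holds for $\varphi$. Therefore
\[
 \frac1T\int_I\Delta\le\cZ_T(\Psi)+o(1),\qquad
 \Psi(x)=\frac{0.065}{27}x^3+0.23\sum_{j\ge2}\frac{(x/3)^{2j}}{(2j)!}.
\]
For $j=3$ the quantity \eqref{eq:Vmoments} is less than $2.4$. So theorem \ref{thm:density} gives
\begin{equation}\label{eq:Delta}
 \limsup_{T\to\infty}\mathbb E\Delta\le\frac{0.065\cdot2.4}{27}+\frac{0.23}2\cdot\frac87\,\zeta(4)\,\frac{(7/24)^4}{1-(7/24)^2}<0.00691 .
\end{equation}

Next we bound the left hand side of \eqref{eq:key} from below. By \eqref{eq:MV}, removing the higher prime powers from $Y$ changes that side by $o(1)$. Lemma \ref{lem:moments} applies to the remaining sum $Y_0$ with $K=6$, because $\sum_pp|c_p|^2\ll T^{1/3}/\cL$. Since $(\sin x)^2\ge x^2-x^4/3$, the limiting variance satisfies
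\[
 \sigma^2=\frac29\int_0^1v\Phi(v)^2\,dv\ge\frac1{54}\Big(1-\frac{h^2}{15}\Big)>(0.1296)^2 .
\]
Consider the polynomial
\[
 W(x):=\frac1{233}\Big(x^2+3x+\frac32\Big)^2\Big(\frac72-x\Big).
\]
It is nonnegative for $x\le7/2$. Its maximum on $[0,\infty)$ is attained at $x=(5+\sqrt{415})/10$ and equals $232.77\ldots/233<1$. As $0<1/(9\sigma)<1$, we have
\[
 \big(Y_0-\tfrac19\big)_+\ge\big(Y_0-\tfrac19\big)W(Y_0/\sigma).
\]
The right hand side is a polynomial of degree six in $Y_0$. The means of $W(x)$ and $xW(x)$ against the standard Gaussian are $33.375/233$ and $41.25/233$. Hence
\begin{equation}\label{eq:tail}
 \liminf_{T\to\infty}\mathbb E\big(Y-\tfrac19\big)_+\ge\frac{41.25\cdot0.1296-33.375/9}{233}>0.00702 .
\end{equation}

Finally, $\mathbb Ee\le T^{-1}|\cE\cap[0,T]|+o(1)$. By \eqref{eq:key}, \eqref{eq:Delta} and \eqref{eq:tail}, the set $\cE\cap[\gamma_1,T]$ has measure greater than $10^{-4}T$ for large $T$. This set is covered by the gaps $(\gamma_n,\gamma_{n+1})$ with $\gamma_n\le T$ and length greater than $\frac98\cdot\frac{2\pi}\cL$. Fujii \cite{Fuj75} proved unconditionally that
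\[
 \sum_{\gamma_n\le T}(\gamma_{n+1}-\gamma_n)^2\ll\frac T\cL
\]
(see \cite[\S2]{STT22} for an explicit form due to Korolev). By Cauchy's inequality there are $\gg T\cL$ such gaps. All but $O(T)$ of them have $\gamma_n>T/\cL$, so $\lambda_\zeta\ge9/8$. \qed

\section{Proof of theorem \ref{thm:general}}\label{sec:proofgeneral}

We return to the notation of \S\ref{sec:weil}, and call $\Re z_\rho\in(0,N]$ the \emph{position} of a zero $\rho\in\cZ$. Since $\theta\le1/200$, it follows from \eqref{eq:G} that
\begin{equation}\label{eq:small}
 2\eta+5b^2\le0.031\,\theta .
\end{equation}

Suppose that (i) fails for some large $T$. Let $K$ be the number of distinct positions. They cut $[0,N]$ into at most $K+1$ intervals, and those longer than $1+\eta$ have total length at most $\eta N$. Hence $N\le\eta N+(1+\eta)(K+1)$, and so
\[
 \#\cZ-K\le(2\eta+o(1))N .
\]
A position occupied by $j\ge1$ zeros with $\beta>1/2$ is occupied by at least $2j$ zeros in all. It contributes at least $2j-1\ge j$ to $\#\cZ-K$. Thus at most $(2\eta+o(1))N$ zeros in $\cZ$ have $\beta>1/2$. The same bound holds for the number of positions not occupied by a zero on the critical line.

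Divide each interval of length $\ell>1+\eta$ into $\lceil\ell\rceil$ equal parts. This requires at most $\eta N$ new points in total. Let $\Gamma$ consist of these points, the positions, and the endpoints $0$ and $N$. Consecutive points of $\Gamma$ are at most $1+\eta$ apart.

For any $\tau$, consider the functions $f\in E_\tau$ such that
\begin{itemize}
\item $f(z_\rho)=0$ for every $\rho\in\cZ$ with $\beta>1/2$;
\item $f(w)=0$ for every $w\in\Gamma$ which is not the position of a zero on the critical line.
\end{itemize}
They form a subspace of codimension at most $(5\eta+o(1))N\le6\eta N$. For such an $f$, both zeros of every pair off the line contribute zero to \eqref{eq:weil}. If $\|f\|=1$, lemmas \ref{lem:weil} and \ref{lem:sampling}(a) give
\[
 1+\int|f|^2P+o(1)\ge\sum_{w\in\Gamma}|f(w)|^2\ge1-\eta-5b^2+o(1).
\]
By \eqref{eq:small} we have $-\int|f|^2P\le0.031\,\theta+o(1)$, uniformly in $\tau$ and $f$. This contradicts theorem \ref{thm:subspace}, and (i) follows.

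Now suppose that (ii) fails for some large $T$. Call an element of $\cZ$ \emph{crowded} if its position is at distance less than $1-\eta$ from that of another element. There are at most $2\eta N$ crowded elements, and they include all multiple zeros and all zeros off the line. The remaining zeros lie on the critical line, and their positions are at least $1-\eta$ apart.

For any $\tau$, the functions $f\in E_\tau$ with $f(z_\rho)=0$ at every crowded $\rho$ form a subspace of codimension at most $2\eta N$. For such an $f$ with $\|f\|=1$, lemmas \ref{lem:weil} and \ref{lem:sampling}(b) give
\[
 1+\int|f|^2P+o(1)=\sum_{\rho\ \text{not crowded}}|f(z_\rho)|^2\le1+2\eta+5b^2 .
\]
By \eqref{eq:small} this again contradicts theorem \ref{thm:subspace}, and (ii) follows.

To bound $\lambda_L$ and $\mu_L$, take $\alpha=1$. By \eqref{eq:count} the two end intervals in (i) have bounded length, so some long interval lies between two consecutive ordinates. Since $\log\gamma_n\sim\log T$ on $[T,2T]$, we conclude that $\lambda_L\ge1+10^{-6}/d$ and $\mu_L\le1-10^{-6}/d$. \qed

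\end{document}
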